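# A short proof of the canonical geometrization of 3-manifolds defined by vector-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erokhovets described the JSJ decomposition and the geometric decomposition of every orientable 3-manifold defined by a vector-colouring of a flag simple 3-polytope. We give a short proof of the full theorem, based on three observations. When the edges of the polytope touch a sphere, every 4-belt has a plane section. The canonical belts are exactly the nontrivial 4-belts crossed by no other 4-belt. Incompressibility and irreducibility can be read off from the geometric pieces.

## 1. Introduction

### Definitions

Let $P$ be a simple convex 3-polytope. Two distinct facets are *adjacent*, or *neighbours*, if they meet. The polytope is *flag* if every set of pairwise adjacent facets has a common point.

A *belt* will always mean a 4-belt: a cyclic sequence $(a,b,c,d)$ of facets in which consecutive facets are adjacent and opposite facets are disjoint. It is *trivial* if it consists of the neighbours of a quadrangular facet. Its *rungs* are the edges $a\cap b$, $b\cap c$, $c\cap d$, $d\cap a$.

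Choosing an interior point on each rung and joining consecutive points gives a *curve* of the belt. The curve through the midpoints is the *middle line*. It divides $\partial P$ into two open discs, the *sides* of the belt. A belt $B'$ *crosses* $B$ if its middle line meets both sides of $B$. A family of belts is *nested* if no two members cross.

To *cut* $P$ along a nested family, choose disjoint curves of its belts, cut $\partial P$ along them, and close each hole with a quadrangle, called a *cap*. The resulting polytopes are the *pieces*. Section 2 shows that this is well defined.

A flag polytope has *hyperbolic type* if all its belts are trivial and no two of its quadrangles are adjacent. In [E] these are called almost Pogorelov polytopes without adjacent quadrangles. A nested family is *admissible* if:

- every piece has hyperbolic type or is a $k$-prism with $k\ge5$; and
- any two prisms adjacent along a belt are *twisted*, meaning that their bases come from different pairs of opposite facets of that belt.

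A *vector-colouring* assigns to each facet $f$ a vector $\Lambda_f\in V=\mathbb Z_2^r$, so that these vectors span $V$ and the three vectors at each vertex are independent. It defines the closed 3-manifold
$$M(P,\Lambda)=(P\times V)/\!\sim,\qquad (z,u)\sim(z,v)\iff u-v\in\langle\Lambda_f: z\in f\rangle .$$
The group $V$ acts on it, with quotient map $p\colon M(P,\Lambda)\to P$.

### The theorem

**Theorem** (Erokhovets [E]). *Let $P$ be a flag simple 3-polytope other than the cube.*

**(1)** *$P$ has exactly one admissible family of belts.*

*Call its belts canonical. Call a quadrangle of a piece of hyperbolic type free if it is not a cap.*

**(2)** *Let $M=M(P,\Lambda)$ be orientable.*

**(a)** *$P$ has a realization in $\mathbb R^3$ in which the canonical belts have pairwise disjoint plane sections, each a quadrangle bounded by a curve of its belt.*

**(b)** *Deleting these sections and the free quadrangles splits $P$ into parts $Q$, one for each piece. Each $Q$ is homeomorphic to a right-angled polytope of finite volume in $X$, where $X=\mathbb H^2\times\mathbb R$ for a prism and $X=\mathbb H^3$ otherwise. It inherits a vector-colouring.*

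**(c)** *The JSJ tori of $M$ are the components of the preimages of:*

- *(i) the sections of the canonical belts;*
- *(ii) the free quadrangles $q$ for which $\Lambda_q$ is not in the span of the colours of the neighbours of $q$;*
- *(iii) slight inward shifts of the remaining free quadrangles $q$.*

*Each torus of type (iii) bounds a tubular neighbourhood of a Klein bottle, which is a component of $p^{-1}(q)$.*

**(d)** *The tori of types (i) and (ii), together with these Klein bottles, give the minimal geometric decomposition of $M$. Each complementary component over $Q$ is homeomorphic to the finite-volume manifold $X/\ker\varphi$. Here $\varphi$ is the homomorphism from the reflection group of the right-angled polytope to $V$ that sends the reflection in a facet to its colour.*

### Previous work

Davis and Januszkiewicz [DJ, Example 1.21] sketched the existence of a geometric decomposition for small covers. Davis and Okun [DO] used non-canonical splittings along belts. Schroeder [Sc] decomposed Coxeter orbifolds canonically using maximal suspensions, and [E] identifies part (1) as a special case of that decomposition. Atkinson [At] gave a splitting algorithm whose atoroidal pieces are canonical. The manifolds $X/\ker\varphi$ are due to Mednykh and Vesnin; see [V]. The only proof of the full theorem known to me is the one in [E].

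### What is new

The contribution of this note is the proof. It also gives two sharper statements.

- **One realization serves all belts.** In the edge-tangent realization every belt has a plane section. For any nested family, arbitrarily small translations of the planes make the sections disjoint (Lemma 1).
- **The canonical belts are exactly the nontrivial belts crossed by no belt** (Proposition 5).

The two proofs compare as follows.

| Step | In [E] | Here |
|---|---|---|
| Cutting and plane sections | Nested curves, Steinitz's theorem, and projective gluing along a tree | A centre-of-mass identity |
| Existence of the family | A recursive three-step algorithm | One lemma and an extremal choice |
| Uniqueness | Common refinement of two families | An explicit description |
| Irreducibility | Asphericity and the Poincaré conjecture | The geometric pieces are covered by $\mathbb R^3$ |
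| Incompressibility | Retractions of moment-angle complexes and covering arguments | Cusp tori are covered by planes |
| Seifert fibres | Case analysis of colourings | Perpendicular geodesics on a flat torus |

Several ideas are borrowed. The centre-of-mass argument is the classical proof that a skew quadrilateral circumscribed about a sphere has coplanar contact points. Cutting along uncrossed separations goes back to Tutte; see [NS] for tori and [KP] for 4-connected graphs. The common neighbours of two facets are also used in [Sc] and [At]. The merging of untwisted prisms, and the fact that canonical belts are uncrossed, appear in [E]. We prove both below and use no result of [E].

### Classical results used

**(K)** *Koebe–Andreev–Thurston* ([Z, Theorem 1.3], [Sp]). Every 3-polytope has a realization with all edges tangent to the unit sphere and with the origin as the barycentre of the contact points. In particular, the origin is an interior point.

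**(A)** *Andreev* ([An]; in this form [DO, Theorem 10.3.1]). A polytope of hyperbolic type is obtained combinatorially by cutting off the ideal vertices of a right-angled polytope of finite volume in $\mathbb H^3$. Its quadrangles correspond exactly to the ideal vertices.

**(R)** *Reflection groups* ([VS, Chapter 5]). Let $\Pi$ be a right-angled polytope in a hyperbolic or Euclidean space, or a product of such polytopes. The reflections in its facets generate a discrete right-angled Coxeter group with strict fundamental domain $\Pi$. The stabilizer of a point of $\Pi$ is generated by the reflections in the facets through it.

The remaining facts concern compact orientable 3-manifolds. *Incompressible* means $\pi_1$-injective, and $K\tilde\times I$ is the orientable $I$-bundle over the Klein bottle.

**(T1)** A manifold whose interior is covered by $\mathbb R^3$ is irreducible. Gluing irreducible manifolds along incompressible boundary tori gives an irreducible manifold [H, §§1.1–1.2]. The fundamental groups of the glued manifolds inject into that of the result, by van Kampen's theorem and the normal form for graphs of groups.

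**(T2)** A manifold whose interior is complete hyperbolic of finite volume is atoroidal and is not Seifert fibred [Bo, §2]. A Seifert manifold with nonempty boundary has a unique fibration up to isotopy, unless it is $S^1\times D^2$, $T^2\times I$ or $K\tilde\times I$ [AFW, Theorem 1.5.2].

**(T3)** [AFW, Proposition 1.6.2] Let disjoint incompressible tori cut a closed irreducible manifold into atoroidal or Seifert blocks, none equal to $T^2\times I$. Suppose that, for every choice of fibrations, the fibres on the two sides of a torus between Seifert blocks are not homologous in that torus, even up to sign. Then these are the JSJ tori.

**(T4)** [AFW, Proposition 1.9.2] For a closed irreducible manifold that is not a Sol-manifold, the minimal geometric decomposition is obtained from the JSJ tori by replacing each torus that bounds a copy of $K\tilde\times I$ with the core Klein bottle.

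All of these except (K) are also background to [E]. As Thurston observed, the existence of edge-tangent realizations itself follows from Andreev's theorem.

## 2. Plane sections

In this section $P$ is any flag simple 3-polytope. We start with three observations.

**(B1)** The neighbours of a quadrangle $q$ form a belt. Indeed, two opposite neighbours have no common point on $q$, so by flagness they are disjoint. The facet $q$ is the only facet on its side of this belt.

**(B2)** A facet outside a belt $B$ lies in one side of $B$. Each facet of $B$ has a neighbour on each side, because its two rungs are disjoint.

**(B3)** A belt $B'$ crosses $B$ if and only if it has facets on both sides of $B$. Indeed, if one side contains no facet of $B'$, then the closure of the other contains the midpoints of the rungs of $B'$, and hence its middle line. The converse is clear.

Facets $x,y$ on different sides of $B$ are disjoint, and their common neighbours belong to $B$. So crossing belts have the form $(a,b,c,d)$ and $(a,x,c,y)$, with $b,x,d,y$ in this cyclic order around $a$. Thus crossing is symmetric, and

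$$\begin{gathered}B\text{ is crossed by some belt}\iff\\ \text{some pair of opposite facets of }B\text{ has a common neighbour on each side.}\end{gathered}\tag{$*$}$$

From now on, $P$ is realized as in (K).

**Lemma 1.** *For each belt $B$, the contact points on its rungs lie in a plane $H_B$, and $H_B\cap P$ is the quadrangle with these corners. For any nested family, arbitrarily small translations of the planes make these sections pairwise disjoint.*

*Proof.* No vertex lies on the sphere, since its three edges would then lie in one tangent plane. So the contact points are interior to the edges.

Write the plane of a facet $f$ as $\langle z,n_f\rangle=1$, and let $x=x_{fg}$ be the contact point on an edge $f\cap g$. Both $n_f-x$ and $n_g-x$ are orthogonal to $x$ and to this edge. Hence $n_f,x,n_g$ are collinear, and
$$|n_f-x|=\sqrt{|n_f|^2-1}=:t_f$$
depends only on $f$.

If $y$ is another contact point on $f$, then $\langle y,n_f\rangle=1$, whereas $\langle y,x\rangle<1$ and $\langle y,n_g\rangle<1$. So $n_f\notin[x,n_g]$, and symmetrically $n_g\notin[x,n_f]$. Therefore $x$ lies strictly between $n_f$ and $n_g$. It is the centre of mass of a mass $1/t_f$ at $n_f$ and a mass $1/t_g$ at $n_g$.

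For $B=(a,b,c,d)$, the centre of the four masses consequently lies on both $[x_{ab},x_{cd}]$ and $[x_{bc},x_{da}]$. So the four contact points lie in a plane $H_B$. The curve of $B$ through them is a simple closed curve in $H_B\cap\partial P$ that is contained in no facet. It is therefore the whole boundary of the convex polygon $H_B\cap P$. In particular, $H_B$ meets edges only at contact points, and it separates the vertices just as the middle line does.

Now take a nested family. Among all sides of its belts choose one, $U$, that is minimal under inclusion, and let $B$ be its belt. The middle line of another member $B'$ misses $U$. Otherwise it would lie in the disc $\overline U$ and bound a smaller side. So all vertices in $U$ lie on one side of $H_{B'}$.

Translate $H_B$ slightly towards the vertices in $U$. Each corner of the new section lies on a rung, strictly between the contact point and a vertex $v\in U$. It is therefore strictly on the same side of $H_{B'}$ as $v$. By convexity the new section misses $H_{B'}$, and so it misses all sufficiently small translates of $H_{B'}$. Finish by applying induction to the remaining belts. ∎

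Cutting $P$ by these sections produces the pieces as simple convex polytopes, with the sections as caps.

Any other choice of disjoint curves gives the same combinatorial pieces, because the order of the curves along each edge is forced. Starting from an endpoint $v$, it is the order by inclusion of the sets of vertices that they enclose together with $v$. These sets are distinct, since the edges leaving such a set are the rungs of its belt.

The caps of a piece $R$ are pairwise disjoint. Its other facets have the form $f\cap R$ for a facet $f$ of $P$. We call them *old* and still denote them by $f$.

**Lemma 2.** *Let $R$ be a piece.*

*(a) $R$ is flag, and old facets meet in $R$ if and only if they meet in $P$.*

*(b) A connected set $Z\subset P\setminus R$ lies beyond the plane of some cap $s$ of $R$. Every facet of $P$ meeting both $Z$ and $R$ meets $s$.*

*Proof.* (a) By induction it suffices to treat one cut, along a belt $B$. Suppose some old facets have a common point in $P$. If one of them is outside $B$, it lies wholly in $R$, and so does that point. Otherwise they are at most two consecutive facets of $B$, and they contain a corner of the cap.

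This proves the second claim, and flagness for sets of old facets. A pairwise adjacent set containing the cap has at most two other members, consecutive in $B$, so it too has a common point.

(b) Each component of $P\setminus R$ is the part of $P$ beyond one cap, and facets are convex. ∎

## 3. The canonical family

**Lemma 3.** *Let $R$ be a flag simple 3-polytope.*

*(a) If $(a,b,c,d)$ is a belt and $b$ is a quadrangle, then $a$ and $c$ have at least four common neighbours, and $R$ does not have hyperbolic type.*

*(b) If every nontrivial belt contains a quadrangle, then $R$ has hyperbolic type or is a $k$-prism with $k\ge4$.*

*Proof.* (a) By (B1), the neighbours of $b$ form a belt $(a,x,c,y)$. So $b,x,d,y$ are four common neighbours of $a$ and $c$. The given belt either is nontrivial or surrounds a quadrangle adjacent to $b$. Each possibility excludes hyperbolic type.

(b) Suppose first that no belt contains a quadrangle. Then all belts are trivial, and by (B1) no two quadrangles are adjacent. So $R$ has hyperbolic type.

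Otherwise (a) gives disjoint facets $a,c$ with $n\ge4$ common neighbours. List them as $x_1,\dots,x_n$ in cyclic order around $a$.

If each $x_i$ meets $x_{i+1}$ (indices mod $n$), flagness gives $2n$ vertices $a\cap x_i\cap x_{i+1}$ and $c\cap x_i\cap x_{i+1}$. They span a 3-regular subgraph, so they are all the vertices, and $R$ is the $n$-prism.

In the remaining case we may assume $x_1\cap x_2=\varnothing$. Then $B=(a,x_1,c,x_2)$ is a belt. One side contains $x_3,\dots,x_n$, and the other side $U$ contains no common neighbour of $a$ and $c$. Neither side contains exactly one common neighbour, so $B$ is nontrivial.

By (B2), each facet of $B$ has a neighbour in $U$. Hence $a$ and $c$ have at least five neighbours each. If $x_1$ or $x_2$ were a quadrangle, its neighbour in $U$ would be adjacent to both $a$ and $c$. So $B$ contains no quadrangle, contrary to the hypothesis. ∎

Now let $P$ be as in the Theorem.

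**Proposition 4.** *An admissible family exists.*

*Proof.* Call a nested family *tame* if every piece has hyperbolic type or is a $k$-prism with $k\ge4$.

We claim that a maximal nested family $\mathcal F$ is tame. Let $B$ be a belt of a piece $R$ that contains no cap. By Lemma 2(a), it is a belt of $P$. Since $R$ lies on one side of each cutting plane, (B3) shows that $B$ crosses no member of $\mathcal F$. Thus $B\in\mathcal F$.

The section of $B$ either is a cap of $R$ or misses $R$. In both cases all four facets of $B$ meet one cap, by Lemma 2(b) in the second case. So $B$ is trivial in $R$. Hence every nontrivial belt of $R$ contains a cap, and Lemma 3(b) proves the claim.

Now take a tame family with as few belts as possible. Deleting a belt unites two adjacent pieces. If one of them is a cube, the union is combinatorially the other piece. If they are a $k$-prism and an $l$-prism with $k,l\ge5$ and are not twisted, the union is a $(k+l-4)$-prism. Minimality excludes both cases. Since $P$ itself is not a cube, the family is admissible. ∎

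In a $k$-prism with $k\ge5$, every belt contains both bases. The bases are also the only two disjoint facets with at least four common neighbours.

**Proposition 5.** *An admissible family $\mathcal F$ consists exactly of the nontrivial belts crossed by no belt.*

*Proof.* *Members are nontrivial.* The section of a trivial belt cuts off a cube. This cube meets only five facets of $P$, and they contain no other belt. So the cube would be a piece, which is not allowed.

*Members are uncrossed.* Let $(a,b,c,d)\in\mathcal F$ have section $s$. Suppose that $a$ and $c$ have a common neighbour $x$ on one side, and let $R$ be the piece with cap $s$ on that side. Put $x'=x$ if $x$ meets $R$. Otherwise let $x'$ be the cap beyond which $x$ lies.

The facet $x'$ of $R$ misses $s$, and by Lemma 2 it meets $a$ and $c$. So $(a,s,c,x')$ is a belt of $R$ containing the quadrangle $s$. By Lemma 3(a), $R$ is a prism with bases $a,c$. Adjacent prisms are twisted, so this cannot happen on both sides. The same holds for the pair $b,d$, and $(*)$ shows that the belt is uncrossed.

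*Every other nontrivial belt is crossed.* Suppose $B\notin\mathcal F$ is nontrivial and uncrossed. Apply Lemma 1 to $\mathcal F\cup\{B\}$. The section of $B$ then lies in a piece $R$ of $\mathcal F$, and $B$ is a belt of old facets of $R$.

It does not surround a cap, since $B\notin\mathcal F$. Nor does it surround an old quadrangle, since that quadrangle would meet no cap and so be a whole facet of $P$. Thus $B$ is nontrivial in $R$, and $R$ is a prism.

So $B$ contains both bases and has at least two consecutive lateral facets on each side. Caps are disjoint, so each side contains an old lateral facet. By $(*)$, $B$ is crossed in $P$, a contradiction. ∎

Propositions 4 and 5 prove **(1)**, and Lemma 1 gives **(2a)**.

## 4. The manifold

For a convex set $A\subset P$, let $V_A$ be the span of the colours of the facets meeting $A$. By the definition of $M$, the components of $p^{-1}(A)$ correspond to the cosets of $V_A$. Each is a copy of $(A\times V_A)/\!\sim$.

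### Step 1. The surfaces

Let $s$ be the section of a belt, and identify $s$ with a unit square. A component of $p^{-1}(s)$ is a closed surface tiled by squares, four at each vertex, so it is flat. It is two-sided in the orientable manifold $M$, so it is a torus. The preimages of two adjacent edges of $s$ consist of closed geodesics in perpendicular directions. Therefore:

$$\text{circles over adjacent edges of }s\text{ are linearly independent in the homology of this torus.}\tag{$**$}$$

A free quadrangle $q$ meets no other quadrangle of its piece. So it is a whole facet of $P$, disjoint from the canonical sections and from the other free quadrangles. Let $q'$ be a slight inward shift of $q$, and let $C_q$ be the slab between them. Then $q'$ is a section of the belt around $q$, and $V_{q'}$ is the span of the colours of the neighbours of $q$.

The vector $\Lambda_q$ acts freely on $p^{-1}(q')$, because the colours at each vertex of $q$ are independent. The set $p^{-1}(C_q)$ is the mapping cylinder of the resulting double covering $p^{-1}(q')\to p^{-1}(q)$. There are two cases.

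- If $\Lambda_q\notin V_{q'}$, the involution swaps the tori in pairs. Each component of $p^{-1}(C_q)$ is a product neighbourhood of a torus in $p^{-1}(q)$.
- If $\Lambda_q\in V_{q'}$, it preserves each torus. Each component of $p^{-1}(q)$ is then one-sided, hence non-orientable, and has Euler characteristic zero. It is a Klein bottle, and its neighbourhood $K\tilde\times I$ is bounded by a torus over $q'$.

So the surfaces listed in (c) form a family $\mathcal T$ of disjoint tori, and the last sentence of (c) holds.

### Step 2. The geometric pieces

Let $R$ be a piece, and let $Q$ be $R$ with its caps and free quadrangles deleted. If $R$ has hyperbolic type, let $\Pi\subset\mathbb H^3$ be given by (A).

If $R$ is a $k$-prism with $l$ caps, the caps correspond to $l$ disjoint edges of the base. Contract these edges. Assign angle $0$ to the $l$ new vertices and angle $\pi/2$ to the other $k-2l$. Since
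$$(k-l-2)\pi-(k-2l)\tfrac{\pi}{2}=(k-4)\tfrac{\pi}{2}>0,$$
there is a convex hyperbolic polygon $L$ of finite area with these angles [Be, §7.16]. Put $\Pi=L\times[0,1]\subset\mathbb H^2\times\mathbb R$.

Remove from $\Pi$ small open horoballs at its ideal vertices; in the prism case, remove horodiscs times $[0,1]$. The compact remainder $\Pi_0$ is combinatorially $R$, and its new faces correspond to the deleted quadrangles. This gives a face-preserving homeomorphism $R\cong\Pi_0$. Stretching collars of the new faces gives $Q\cong\Pi$. Facets meeting in $\Pi$ also meet in $P$, so their colours are independent. This proves **(2b)**.

We now apply the Mednykh–Vesnin construction. Let $W$ be the reflection group of $\Pi$. By (R), sending reflections to colours defines an epimorphism $\varphi\colon W\to V_Q$ that is injective on point stabilizers. So $\Gamma=\ker\varphi$ acts freely on $X$, and
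$$N=X/\Gamma=(\Pi\times V_Q)/\!\sim$$
is a complete manifold of finite volume. It is homeomorphic to each component of $p^{-1}(Q)$, and in particular it is orientable.

Let $N_0=(\Pi_0\times V_Q)/\!\sim$ be its compact core. It has the following properties.

1. **$N_0$ is irreducible, with incompressible boundary.** Its interior is homeomorphic to $N$, whose universal cover is $X\cong\mathbb R^3$. Each boundary torus lifts to planes in $X$: horospheres, or horocycles times $\mathbb R$.

2. **$\pi_1N_0=\Gamma$ contains a nonabelian free group.** Indeed, $\Gamma$ has finite index in $W$, which contains a lattice of $\operatorname{Isom}\mathbb H^3$ or $\operatorname{Isom}\mathbb H^2$. So $N_0$ is not $S^1\times D^2$, $T^2\times I$ or $K\tilde\times I$.

3. **If $R$ has hyperbolic type, $N_0$ is atoroidal and not Seifert fibred.** This is (T2).

4. **If $R$ is a prism, the vertical lines $\{z\}\times\mathbb R$ induce a Seifert fibration of $N_0$.** The group $\Gamma$ permutes these lines and contains a vertical translation, so they project to closed geodesics. A thin tube around one of them is the mapping torus of a finite-order isometry of a disc. By orientability, this isometry is a rotation. If $\partial N_0\ne\varnothing$, the fibration is unique up to isotopy, by property 2 and (T2).

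### Step 3. The decomposition is canonical

Removing the slabs $C_q$ does not change the combinatorial type of a piece. So, by Steps 1 and 2, cutting $M$ along $\mathcal T$ gives blocks of two kinds: copies of the cores $N_0$, and one copy of $K\tilde\times I$ for each torus of type (iii).

The latter blocks are also irreducible with incompressible boundary, since their universal cover is $\mathbb R^2\times I$. By (T1), $M$ is irreducible, and the fundamental groups of all blocks and all tori of $\mathcal T$ inject into $\pi_1M$.

Every block is atoroidal or Seifert fibred, and none is $T^2\times I$. A torus of type (ii) or (iii) borders a hyperbolic block. So a torus with Seifert blocks on both sides lies over a section $s$ between two prisms.

On each side, the circles over the vertical edges of $s$ are fibres of the unique fibration. The prisms are twisted, so a vertical edge of $s$ for one is adjacent to a vertical edge of $s$ for the other. By $(**)$, the two fibres are not homologous up to sign. Now (T3) shows that $\mathcal T$ is the JSJ family, which proves **(2c)**.

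Finally, by property 2, any connected union of blocks that includes a core $N_0$ has a nonabelian free subgroup in its fundamental group. Sol-manifolds and $K\tilde\times I$ have virtually solvable fundamental groups. So $M$ is not a Sol-manifold, and only the tori of type (iii) bound copies of $K\tilde\times I$.

By (T4), the minimal geometric decomposition consists of the tori of types (i) and (ii) and the Klein bottles of Step 1. Their union is the full preimage of the deleted quadrangles. Its complementary components are therefore the components of the sets $p^{-1}(Q)$, which are the manifolds $X/\ker\varphi$ of Step 2. This proves **(2d)** and completes the proof of the Theorem. ∎

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, European Mathematical Society, 2015.

[An] E. M. Andreev, On convex polyhedra of finite volume in Lobachevskii space, *Math. USSR-Sb.* 12 (1970).

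[At] C. K. Atkinson, Two-sided combinatorial volume bounds for non-obtuse hyperbolic polyhedra, arXiv:1008.5396.

[Be] A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.

[Bo] F. Bonahon, Geometric structures on 3-manifolds, in *Handbook of Geometric Topology*, North-Holland, 2002, 93–164.

[DJ] M. W. Davis, T. Januszkiewicz, Convex polytopes, Coxeter orbifolds and torus actions, *Duke Math. J.* 62 (1991), 417–451.

[DO] M. W. Davis, B. Okun, Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups, *Geom. Topol.* 5 (2001); arXiv:math/0102104.

[E] N. Yu. Erokhovets, Canonical geometrization of orientable 3-manifolds defined by vector-colourings of 3-polytopes, *Mat. Sb.* 213:6 (2022), 21–70; arXiv:2011.11628. Comparisons refer to the arXiv text.

[H] A. Hatcher, *Notes on Basic 3-Manifold Topology*.

[KP] J. Kurkofka, T. Planken, A Tutte-type canonical decomposition of 3- and 4-connected graphs, arXiv:2504.00760.

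[NS] W. D. Neumann, G. A. Swarup, Canonical decompositions of 3-manifolds, *Geom. Topol.* 1 (1997).

[Sc] T. A. Schroeder, Geometrization of 3-dimensional Coxeter orbifolds and Singer's conjecture, *Geom. Dedicata* 140 (2009); arXiv:0710.4358.

[Sp] B. A. Springborn, A unique representation of polyhedral types, *Math. Z.* 249 (2005); arXiv:math/0401005.

[V] A. Yu. Vesnin, Right-angled polyhedra and hyperbolic 3-manifolds, *Russian Math. Surveys* 72 (2017).

[VS] E. B. Vinberg, O. V. Shvartsman, Discrete groups of motions of spaces of constant curvature, in *Geometry II*, Encyclopaedia Math. Sci. 29, Springer, 1993.

[Z] G. M. Ziegler, Convex polytopes: extremal constructions and $f$-vector shapes, arXiv:math/0411400.
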